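\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
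\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\1}{\mathbf{1}}

\begin{document}
\title{Fixed-Point Subalgebras of Heisenberg VOAs over Fields of Prime Characteristic and Their Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the fixed-point subalgebra $L^G$ of a simple Heisenberg vertex algebra $L$ over a field of prime characteristic $p$, where $G$ is any finite group of isometries. We show that all $L^G$-modules are completely reducible if and only if $p\nmid |G|$, and that the irreducible modules then correspond to those of the quantum double of $G$. The case $G=1$ is a theorem of Li and Mu. The proof rests on two results for a general simple graded vertex algebra $V$ with $p\nmid|G|$: every $\BN$-graded $V^G$-module embeds in a direct sum of twisted $V$-modules, and $V^G$ is $C_2$-cofinite whenever $V$ is.
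\end{abstract}

\section{Introduction}

A basic problem on vertex algebras is to describe the modules for the fixed-point subalgebra $V^G$ of a finite automorphism group $G$ in terms of twisted $V$-modules. When $V$ has a single irreducible module and all its modules are completely reducible, the expected answer involves a quantum double of $G$ (see \cite{DVVV}). Over $\mathbb C$, the $C_2$-cofiniteness and regularity of $V^G$ were established for solvable groups by Miyamoto \cite{Mi} and Carnahan--Miyamoto \cite{CM}. Very recently, Riesen \cite{R} proved $C_2$-cofiniteness for all finite groups and deduced strong rationality from the work of McRae \cite{Mc} (see also \cite{SY}).

Much less is known in prime characteristic. Li and Mu \cite{LM1} introduced the simple Heisenberg vertex algebras $L_{\widehat\fh}(\ell,0,\lambda)$. They proved that each has exactly one irreducible module and that all of its modules are completely reducible. They later obtained complete reducibility for twisted modules \cite{LM2}, and twisted modules for modular vertex superalgebras were studied by Jiao, Mu and Wang \cite{JMW}. These results concern modules on which the whole vertex algebra acts. We know of no earlier classification or complete reducibility theorem for fixed-point subalgebras in prime characteristic.

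In this paper we extend the theorem of \cite{LM1} from the trivial group to all finite groups, solvable or not, and we determine exactly when complete reducibility survives.

Here are the results in more detail. Let $\BF$ be a field of characteristic $p>0$, and let $\fh$ be a finite-dimensional space with a non-degenerate symmetric bilinear form. Let $L=L_{\widehat\fh}(\ell,0,\lambda)$ with $\ell\ne0$, and let $G$ be a finite group of isometries of $\fh$ fixing $\lambda$. Our main result (Theorem \ref{main}) is that
\[
\text{\em every $L^G$-module is completely reducible}\quad\Longleftrightarrow\quad p\nmid |G|.
\]
No grading or finiteness condition is imposed on the modules, and $p=2$ is allowed. If $p\nmid|G|$, then $L^G$ is $C_2$-cofinite. If moreover $\BF$ contains the $|G|$-th roots of unity, the irreducible $L^G$-modules are, without repetition,
\[
L(g,\chi)=\Hom_{Z(g)}(\chi,L(g)).
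\]
Here $g$ runs over representatives of the conjugacy classes of $G$, $\chi$ runs over the irreducible modules for the centralizer $Z(g)$, and $L(g)$ is the irreducible $g$-twisted $L$-module.

Most of the proof applies to any simple $\BN$-graded vertex algebra $V$ with $V_{(0)}=\BF\1$, over an algebraically closed field with $p\nmid|G|$. We show that every $\BN$-graded $V^G$-module embeds in a direct sum of twisted $V$-modules, with no rationality or cofiniteness assumption (Theorem \ref{embed}). We also show that $C_2$-cofiniteness passes from $V$ to $V^G$, and that all $V^G$-modules are then subquotients of direct sums of twisted modules (Theorem \ref{general}).

The closest earlier work is \cite{R}. The regularized products, the auxiliary pairs and the averaging identity of Lemmas \ref{factor}--\ref{average} appear there in characteristic zero. So do the statement of Proposition \ref{poly} and its combination with Noether's bound. The proof of that proposition in \cite{R} uses differential equations and the convexity of half-planes in $\mathbb C$, and the passage to modules uses complex analytic tensor category theory. Neither is available in characteristic $p$. We replace the first by a Frobenius descent and the absence of tame covers of the affine line. We replace the second by a direct construction, in which correlation functions are viewed as $p$-adic measures and shown to have finite support.

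The sections are arranged as follows. Section 2 collects basic identities. In Section 3 we construct twisted modules from graded $V^G$-modules. In Section 4 we prove $C_2$-cofiniteness and remove the grading assumption. Section 5 treats Heisenberg vertex algebras.

\section{Basics}

In Sections 2--4 the field $\BF$ is algebraically closed of characteristic $p>0$. Vertex algebras and modules are defined as in \cite[Section 2]{LM1}. We write $\partial^{(k)}$ for Hasse derivatives, $\D^{(k)}a=a_{-k-1}\1$, and $\BZ_p$ for the $p$-adic integers. For $s\in\BZ_p$ we set $(x+z)^s=\sum_k\binom sk x^{s-k}z^k$. The series $(1+z)^s$ are linearly independent: modulo $z^q$, with $q$ a power of $p$, they are the elements of a cyclic group of order $q$ in its group algebra.

Let $V=\bigoplus_{n\ge0}V_{(n)}$ be a graded vertex algebra with $V_{(0)}=\BF\1$, so that $\wt a_kb=\wt a+\wt b-k-1$. Let $G$ be a finite group of graded automorphisms with $p\nmid|G|$. Set
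\[
U=V^G,\qquad \pi=\frac1{|G|}\sum_{g\in G}g,\qquad \rho=2^{|G|-1}.
\]
Let $T$ be the prime-to-$p$ part of $\rho!$, which is a multiple of $|G|$. Fix a primitive $T$-th root of unity $\varepsilon$.

\begin{definition}
The action of $G$ is \emph{non-degenerate} if for each $g\ne1$ there are homogeneous $b_g,b_g'\in V$ and a scalar $\zeta_g\neq1$ such that
\[
gb_g=\zeta_gb_g,\qquad gb'_g=\zeta_g^{-1}b'_g,\qquad (b_g)_{k_g-1}b_g'=\1,\quad\text{where }k_g=\wt b_g+\wt b_g'.
\]
\end{definition}

This is automatic if $V$ is simple. Indeed, take a homogeneous eigenvector $b'_g$ with eigenvalue different from $1$. The ideal it generates is spanned by the vectors $\D^{(i)}(b_kb_g')$ and contains $\1$. Hence $b_kb'_g=\1$ for some homogeneous $b$ and some $k$, and we take for $b_g$ the appropriate eigencomponent of $b$. \emph{In Sections 2--4 we assume that the action is non-degenerate}, and we fix these vectors.

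For a vector space $W$, write $W((x_1^{1/T},\dots,x_n^{1/T}))$ for the $W$-valued series with exponents in $\frac1T\BZ$ bounded below. Each homogeneous part of such a series is a finite sum. By the linear independence above, \emph{the substitution $x_i=x+z_i$ is injective on this space}. We use the following variant of a notion of Tanabe \cite{T}.

\begin{definition}
A \emph{$(V,T)$-module} is a space $W$ with a linear map $a\mapsto Y_W(a,x)=\sum_sa_sx^{-s-1}$ from $V$ to $\Hom(W,W((x^{1/T})))$ such that $Y_W(\1,x)=1$ and, for homogeneous $a,b$ and $N=\wt a+\wt b$,
\begin{gather}
(x_1-x_2)^N[Y_W(a,x_1),Y_W(b,x_2)]=0,\label{loc}\\
\big((x_1-x_2)^NY_W(a,x_1)Y_W(b,x_2)\big)\big|_{x_1=x+z,\,x_2=x}=z^NY_W(Y(a,z)b,x).\label{assoc}
\end{gather}
We call $W$ \emph{integral} if $Y_W(u,x)$ involves only integer powers of $x$ for $u\in U$. Let $\sigma$ be the substitution $x^{1/T}\mapsto\varepsilon^{-1}x^{1/T}$. We call $W$ \emph{$g$-twisted} if $\sigma Y_W(a,x)=Y_W(ga,x)$ for all $a\in V$.
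\end{definition}

The last notion is the usual one, with the twisted Jacobi identity expressed by commutativity and associativity (see \cite{Li1}, \cite{JMW}).

A \emph{tensor of type} $(h_1,\dots,h_n)$ is an element of $V_{(h_1)}\otimes\cdots\otimes V_{(h_n)}$. For a pure tensor $\ba=a_1\otimes\cdots\otimes a_n$ of this type, put
\[
\Delta(z)=\prod_{i<j}(z_i-z_j)^{h_i+h_j},\qquad
\Gamma(\ba;z)=\Delta(z)Y(a_1,z_1)\cdots Y(a_n,z_n)\1\in V[[z_1,\dots,z_n]],
\]
and extend $\Gamma$ linearly. For a set $I$ of positions, $\ba_I$ and $\Delta_I$ involve only the positions in $I$, and $z+x\epsilon_I$ is obtained from $z$ by adding $x$ to each $z_i$ with $i\in I$. We write $h^{(I)}$ for $h\in G$ acting on the factors in $I$, and $\pi_I=|G|^{-1}\sum_hh^{(I)}$.

\begin{lemma}\label{factor}
Let $w$ be a vector in a $(V,T)$-module $W$. The series $\Delta(x_1,\dots,x_n)\prod_iY_W(a_i,x_i)w$ lies in $W((x_1^{1/T},\dots,x_n^{1/T}))$, changes only by a sign when the pairs $(a_i,x_i)$ are permuted, and becomes $Y_W(\Gamma(\ba;z),x)w$ under $x_i=x+z_i$. Furthermore, in $V((x))[[z]]$,
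\begin{equation}\label{F}
\Gamma(\ba;z+x\epsilon_I)=\pm\prod_{i\in I,\,j\notin I}(x+z_i-z_j)^{h_i+h_j}\;Y(\Gamma(\ba_I;z_I),x)\,\Gamma(\ba_{I^c};z_{I^c}).
\end{equation}
\end{lemma}

\begin{proof}
The first two assertions follow from \eqref{loc}. For $n=1$ the third is \eqref{assoc} with $b=\1$. For $n>1$, substitute $x_i=x+z_i$ for $i\geq2$. By induction this gives
\[
\prod_{i\ge2}(x_1-x-z_i)^{h_1+h_i}\,Y_W(a_1,x_1)Y_W(\Gamma(a_2\otimes\cdots\otimes a_n;z_2,\dots,z_n),x)w,
\]
and we apply \eqref{assoc} to each coefficient. For \eqref{F}, move the positions in $I$ to the left and take $W=V$.
\end{proof}

The pairs $b_g\otimes b_g'$ can be inserted and removed again.

\begin{lemma}\label{pairs}
Let $\bc=\ba\otimes\bigotimes_{r=1}^m(b_{g_r}\otimes b'_{g_r})$, and give the $r$-th pair the variables $y_r,y_r'$. Then $\Gamma(\bc;z,y,y')|_{y'=y}=Q(z,y)\Gamma(\ba;z)$, where
\[
Q(z,y)=\prod_{i,r}(z_i-y_r)^{2h_i+k_{g_r}}\prod_{r<r'}(y_r-y_{r'})^{2k_{g_r}+2k_{g_{r'}}}.
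\]
As a polynomial in $y$, $Q$ has lexicographic leading term $\pm y^\alpha$ with $|\alpha|=\deg Q$.
\end{lemma}

\begin{proof}
By \eqref{F}, $\Gamma(b_g\otimes b_g';y,y)=Y((b_g)_{k_g-1}b'_g,y)\1=\1$. Use this to remove the pairs one at a time, starting from the right.
\end{proof}

A set $S=\{i_g\mid g\ne1\}$ of distinct positions in a pure tensor is a \emph{test set} if the factor in position $i_g$ is $b_g$ or $b_g'$. The next lemma is a form of Benson's identity (see \cite{Fo}).

\begin{lemma}\label{average}
Let $S$ be a test set for $\ba$. There are scalars $\kappa_J$, depending only on the factors in $S$, such that $\ba=\sum_{J\subset S}\kappa_J\pi_{I\cup J}\ba$ for every set $I$ disjoint from $S$.
\end{lemma}

\begin{proof}
Let $\mu_g\ne1$ be the eigenvalue of $g$ on the factor in position $i_g$. In the sum
\[
\sum_{h\in G}h^{(I)}\prod_{g\ne1}(h^{(i_g)}-\mu_g)\,\ba
\]
only the term $h=1$ is nonzero, and it equals $\prod_g(1-\mu_g)\ba$. Now expand the product.
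\end{proof}

\begin{lemma}\label{graph}
Let the positions of $\ba$ be indexed by $G\sqcup S$, with $S$ a test set. Attach an invertible commuting variable $\sigma_i$ to each position and put $\sigma_I=\prod_{i\in I}\sigma_i$. Then $\prod_{g\in G}(\sigma_g-g^{(g)})\ba$ is an $\BF[\sigma_i^{\pm1}]$-linear combination of elements $(\sigma_I-1)\pi_I\bc$, where each $\bc$ is obtained by applying elements of $G$ to the factors of $\ba$.
\end{lemma}

\begin{proof}
The element equals $\sum_{I\subset G}(-1)^{|G\setminus I|}\sigma_I\gamma_I\ba$, where $\gamma_I=\prod_{g\notin I}g^{(g)}$. By Lemma \ref{average}, $\gamma_I\ba=\sum_J\kappa_J\pi_{I\cup J}\gamma_I\ba$. Modulo the stated combinations, we may replace $\sigma_I$ by $\sigma_J^{-1}$ in the term indexed by $(I,J)$. The result is zero, because for each $J$
\[
\sum_{I\subset G}(-1)^{|G\setminus I|}\pi_{I\cup J}\gamma_I=\frac1{|G|}\sum_{h\in G}h^{(J)}\prod_{g\in G}(h^{(g)}-g^{(g)})=0.\qedhere
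\]
\end{proof}

\section{Graded modules for fixed-point subalgebras}

In this section we extend an $\BN$-graded $U$-module $M=\bigoplus_{d\ge0}M(d)$ to a direct sum of twisted $V$-modules. Here $u_kM(d)\subset M(d+\wt u-k-1)$ for homogeneous $u\in U$.

For a vector space $X$ we have
\[
X[[t_1-1,\dots,t_n-1]]=\varprojlim_q X[t_1,\dots,t_n]/(t_1^q-1,\dots,t_n^q-1),
\]
where $q$ runs over the powers of $p$. Thus, as in Iwasawa theory, a power series $P$ is a finitely additive $X$-valued measure on the compact open subsets of $\BZ_p^n$, and $t^s$ is the point mass at $s$. Denote its support by $\supp P$. If the support is finite, $P$ is a finite sum of terms $v\,t^s$. Substituting monomials for the $t_i$ pushes the measure forward along a linear map. The new support lies in the image of the old one, with equality if the map is injective. We write $s_I=\sum_{i\in I}s_i$.

Fix $w\in M(d)$ and $d'\in\BN$. For $v\in V$ let $f(v)$ be the component of $Y_M(\pi v,1)w$ in $M(d')$, and set
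\[
P(\ba;t)=P_{d'}(\ba;t)=f\big(\Gamma(\ba;t_1-1,\dots,t_n-1)\big).
\]
Put $\nu_I=\sum_{i\in I}h_i-\deg\Delta_I$, so that the coefficient of $z^\beta$ in $\Gamma(\ba_I;z_I)$ has weight $|\beta|+\nu_I$.

\begin{lemma}\label{cluster}
If $\ba=\pi_I\ba$ and $s\in\supp P(\ba)$, then $s_I\in\BZ$ and
\[
-d-\nu_I\le s_I\le d'-\nu_I+\deg\Delta.
\]
If $I$ is the set of all positions, then $s_I=d'-d-\nu_I$ on $\supp P(\ba)$ for every $\ba$.
\end{lemma}

\begin{proof}
Let $u\in U_{(k)}$ and $v\in V$. By locality and associativity in $M$, the series $f(Y(u,x-1)v)$ is the expansion at $x=1$ of an element of $M(d')[x^{\pm1},(x-1)^{-1}]$. Its expansions at $0$ and $\infty$ are the $M(d')$-components of $Y_M(\pi v,1)Y_M(u,x)w$ and $Y_M(u,x)Y_M(\pi v,1)w$. Since $M$ is $\BN$-graded, it has order at least $-d-k$ at $0$ and degree at most $d'-k$ at $\infty$.

With $z_i=t_i-1$ we have $xt_i-1=(x-1)+xz_i$. By \eqref{F}, $P(\ba;xt_I,t_{I^c})$ is a linear combination of series
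\[
\prod_{i\in I,\,j\notin I}(xt_i-t_j)^{h_i+h_j}\sum_\beta x^{|\beta|}z_I^\beta\, f\big(Y(u_\beta,x-1)v(z_{I^c})\big),
\]
with $u_\beta\in U_{(|\beta|+\nu_I)}$ and $v(z_{I^c})\in V[[z_{I^c}]]$. Hence the coefficient of each monomial in $z$ is a rational function of $x$, with poles only at $0,1,\infty$, of order at least $-d-\nu_I$ at $0$ and degree at most $d'-\nu_I+\deg\Delta$ at $\infty$. It is a power series in $x-1$, so it is a Laurent polynomial. The substitution $t_I\mapsto xt_I$ is push-forward along $s\mapsto(s,s_I)$, and the first assertion follows.

If $I$ contains all positions, then $P(\ba)=P(\pi_I\ba)$ and $v=\1$. In that case $f(Y(u,x-1)\1)=x^{d'-d-k}f(u)$, which gives the second assertion.
\end{proof}

\begin{proposition}\label{finite}
We have $P(\ba;t)\in M(d')[t_1^{\pm1/T},\dots,t_n^{\pm1/T}]$. The exponents of $t_i$ are bounded below by a constant depending only on $d$ and $h_i$.
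\end{proposition}

\begin{proof}
We may assume that $\ba$ is pure. Form $\bc$ by appending $\rho+1$ copies of $b_g\otimes b'_g$ for each $g\ne1$. It has disjoint test sets $S_0,\dots,S_\rho$ among the new positions. By Lemmas \ref{average} and \ref{cluster}, there is $K$ such that every $s\in\supp P(\bc)$ has the following property: if $I\cap S_k=\emptyset$, then $s_I+s_J\in\BZ\cap[-K,K]$ for some $J\subset S_k$.

Fix such an $s$ and a position $i\le n$. For $1\le k\le\rho$ choose $J_k\subset S_k$ with $s_i+s_{J_k}\in\BZ\cap[-K,K]$. Apply the property with $S_0$ to the $\rho+1$ sets $J_1\cup\dots\cup J_k$, $0\le k\le\rho$. Since $S_0$ has only $\rho$ subsets, two indices $k<k'$ give the same $J$. Then $s_{J_{k+1}}+\dots+s_{J_{k'}}\in\BZ\cap[-2K,2K]$. So $(k'-k)s_i$ is an integer of absolute value at most $(\rho+2)K$. As $s_i\in\BZ_p$, it lies in a fixed finite subset of $\frac1T\BZ$.

By Lemma \ref{pairs}, $Q(t,y)P(\ba;t)$ is a push-forward of $P(\bc)$ along a map preserving the first $n$ coordinates, and its support contains $\supp P(\ba)\times\{\alpha\}$. This proves the first assertion.

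Now let $s$ be the least exponent of $t_1$ in $P(\ba)$, and form $\bc$ by appending just one pair for each $g\ne1$. The part of $Q$ of lowest total degree in $(t_1,y)$ is, up to sign and a monomial in $t_2,\dots,t_n$, the polynomial $Q_1(t_1,y)$ attached to $a_1$ alone. Its degree $D$ depends only on $h_1$. Taking the part of $QP(\ba)$ of lowest degree in $(t_1,y)$, we see that $QP(\ba)$ has a term in which $t_1$ has exponent $s$ and each $y_g$ has exponent in $[0,D]$.

Hence $P(\bc)$ has a term in which $t_1$ has exponent $s$ and at least one member of each pair has exponent at most $D$. Choosing one such member from each pair gives a test set $S$. Lemmas \ref{average} and \ref{cluster} now yield $s+|J|D\ge-d-\nu_{\{1\}\cup J}$ for some $J\subset S$. Therefore $s\ge-d-h_1-\sum_{g\neq 1}k_g-|G|D$. The other positions are treated in the same way.
\end{proof}

\begin{proposition}\label{extend}
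The $U$-module $M$ embeds in an integral $(V,T)$-module.
\end{proposition}

\begin{proof}
Let $\mathcal M_n$ be $M((x_1^{1/T},\dots,x_n^{1/T}))$ with the differences $x_i-x_j$ inverted. Let $\mathcal W$ be the space of families $F$ of multilinear maps $V^n\to\mathcal M_n$, $n\ge0$, with the following properties.
\begin{enumerate}
\item[(a)] $F$ is invariant under permutations of the pairs $(a_i,x_i)$, and $F(\ba,\1)=F(\ba)$.
\item[(b)] For homogeneous $a_i$, $\Delta F(\ba)\in M((x_1^{1/T},\dots,x_n^{1/T}))$, and the exponents of $x_i$ are bounded below by a constant depending only on $F$ and $a_i$.
\item[(c)] $F(a,b,\bc;x+z,x,y)=F(Y(a,z)b,\bc;x,y)$ as Laurent series in $z$.
\end{enumerate}
Define
\[
(Y_{\mathcal W}(a,y)F)(\bc;x)=F(\bc,a;x,y),
\]
where each $(x_i-y)^{-1}$ is expanded in nonnegative powers of $y$. The coefficient of each power of $y$ again satisfies (a)--(c), and by (b) the powers of $y$ are bounded below uniformly in $\bc$. The vacuum axiom and \eqref{loc} follow from (a) and (b), and \eqref{assoc} follows from (c). So $\mathcal W$ is a $(V,T)$-module.

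For $w\in M(d)$ put $F_w(\ba;x)=\Delta(x)^{-1}\sum_{d'}P_{d'}(\ba;x_1,\dots,x_n)$, and extend linearly in $w$. By Lemma \ref{cluster}, the summands are homogeneous of distinct degrees. By Proposition \ref{finite}, (b) holds. Homogeneity gives
\[
F_w(\ba;x+z_1,\dots,x+z_n)=Y_M\big(\pi\,\Delta(z)^{-1}\Gamma(\ba;z),x\big)w.
\]
This substitution is injective, so (a) and (c) follow from locality and associativity in $V$. Thus $w\mapsto F_w$ maps $M$ to $\mathcal W$. It is injective since $F_w(\1;x)=w$.

Let $u\in U$ and $v\in V$. For large $N$, both $(y-x)^NF_w(v,u;x,y)$ and $(y-x)^NY_M(\pi v,x)Y_M(u,y)w$ become $z^NY_M(Y(u,z)\pi v,x)w$ under $y=x+z$, so they are equal. Hence $Y_{\mathcal W}(u,y)F_w$ and $F_{Y_M(u,y)w}$ agree for $n=1$. By (a), (c) and injectivity, they agree for all $n$. So the embedding is a $U$-homomorphism.

Finally, by \eqref{loc}, the vectors on which every $Y_{\mathcal W}(u,y)$ with $u\in U$ has only integer powers form a $(V,T)$-submodule. It contains the image of $M$.
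\end{proof}

\begin{proposition}\label{split}
An integral $(V,T)$-module $W$ is a direct sum $\bigoplus_{g\in G}W_g$, where $W_g$ is $g$-twisted.
\end{proposition}

\begin{proof}
Put $D_g(a,x)=\sigma Y_W(a,x)-Y_W(ga,x)$. For a submodule $X$, let $\I_gX$ be the span of the coefficients of $D_g(a,x)w$ for $a\in V$, $w\in X$. The fields $Y_W(a,x)$ and $\sigma Y_W(b,x)$ are all mutually local. Hence $\I_gX$ is a submodule and $\I_g\I_hX=\I_h\I_gX$.

Taking $z=0$ in \eqref{assoc} for the pair $hb_g,hb_g'$ shows that
\begin{equation}\label{span}
X=\sum_s(hb_g)_sX\qquad(h\in G,\ g\ne1).
\end{equation}
For $g\ne h$ we have $D_g(a,x)-D_h(a,x)=Y_W((h-g)a,x)$, and $(h-g)V$ contains $gb_{g^{-1}h}$. Therefore
\begin{equation}\label{comax}
X=\I_gX+\I_hX\qquad(g\ne h).
\end{equation}

Let $\sigma_i$ act as $\sigma$ on the variable $x_i$. If $\bc=\pi_I\bc$, then Lemma \ref{factor}, applied to the positions in $I$, and integrality show that every term of $\Delta\prod_iY_W(c_i,x_i)w$ has integer total degree in the variables $x_I$. Thus $\sigma_I$ fixes this series, and hence it fixes $\prod_iY_W(c_i,x_i)w$. Lemma \ref{graph} now gives
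\[
\prod_{g\in G}D_g(a_g,x_g)\prod_{g\ne1}Y_W(b_g,y_g)\,w=0\qquad(a_g\in V,\ w\in W).
\]
By \eqref{span}, this means that $\prod_{g\in G}\I_gW=0$. So $W_g=\prod_{h\ne g}\I_hW$ is $g$-twisted.

Apply \eqref{comax} successively to all unordered pairs $\{g,h\}$. This writes $W$ as a sum of submodules $\I_{g_1}\I_{g_2}\cdots W$, in each of which at most one element of $G$ is missing from the list. Hence $W=\sum_gW_g$. If $X=W_g\cap\sum_{h\ne g}W_h$, then $\I_gX=0$, so \eqref{comax} gives $X=\prod_{h\ne g}\I_hX=0$.
\end{proof}

Combining the last two propositions, we obtain:

\begin{theorem}\label{embed}
Every $\BN$-graded $V^G$-module embeds in a direct sum of $g$-twisted $V$-modules, $g\in G$.
\end{theorem}

We also need to restrict twisted modules to $U$ (cf. \cite{DLM}, \cite{MT} in characteristic zero). Let $\A$ be the tensor algebra of the space spanned by the symbols $a_s$, with $s\in\frac1T\BZ$ and linear in $a\in V$. It acts on every $(V,T)$-module, and $G$ acts on $\A$. In the skew group algebra $\A\#G$, the element $\pi$ is an idempotent with $\pi(\A\#G)\pi\cong\A^G$. We use the standard fact that $N\mapsto\pi N$ takes irreducible $\A\#G$-modules to irreducible $\A^G$-modules or to zero, and takes inequivalent ones to inequivalent ones when the results are nonzero.

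\begin{lemma}\label{restrict}
In an integral $(V,T)$-module $W$, the $U$-submodules are the same as the $\A^G$-submodules. An irreducible twisted $V$-module is completely reducible as a $U$-module.
\end{lemma}

\begin{proof}
First let $w$ be a vector in any $(V,T)$-module. The vector $a_sb_{s'}w$ is a finite combination of coefficients of $R=(x_1-x_2)^NY(a,x_1)Y(b,x_2)w$. Since the series $(1+z)^s$ are linearly independent, these are combinations of coefficients of $R(x+z,x)$. By \eqref{assoc}, $\A w$ is therefore spanned by the vectors $c_sw$ with $c\in V$.

Apply this to the vector $(w,\dots,w)$ in the direct sum of the modules $(W,Y_W(h\,\cdot\,,x))$, $h\in G$. For $\theta\in\A^G$ we find a combination $\theta'$ of symbols $c_s$ with $\theta w=(h\theta')w$ for all $h$. Averaging gives $\theta w=(\pi\theta')w$, which lies in the $U$-module generated by $w$. This proves the first assertion.

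If $W$ is irreducible, then $N=(\A\#G)\otimes_\A W$ is completely reducible over $\A$, and hence over $\A\#G$ by Maschke's argument. So $W\cong\pi N$ is completely reducible over $\A^G$.
\end{proof}

\section{$C_2$-cofiniteness of fixed-point subalgebras}

In this section we prove that $C_2$-cofiniteness passes from $V$ to $U$. Set
\[
C_2(V)=\operatorname{span}\{a_{-k}v\mid a,v\in V,\ k\ge2\},\qquad
C=\operatorname{span}\{u_{-k}v\mid u\in U,\ v\in V,\ k\ge2\}.
\]
The main step is to show that $\Gamma(\ba;z)$ is a polynomial modulo $C$. We begin with a problem in multilinear algebra.

Call an ideal of a tensor algebra $\T(\E)$ \emph{symmetric} if it is graded and stable under permutations of the tensor factors. The following lemma is suggested by the description of prime ideals of twisted commutative algebras in characteristic zero \cite{SS}.

\begin{lemma}\label{null}
Let $\fa\subset\T(\E)$ be a symmetric ideal and let $e\in\E$. If every homomorphism from $\T(\E)/\fa$ to a field kills $e$, then $e^{\otimes m}\in\fa$ for some $m$.
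\end{lemma}

\begin{proof}
By hypothesis, some power of $e$ in the symmetric algebra $S(\E)$ is the image of an element of $\fa$. This involves only finitely many vectors, so we may assume that $\dim\E<\infty$.

Suppose that $\fa$ contains no power of $e$. Let $\fp\supset\fa$ be maximal among the symmetric ideals containing no power of $e$. If homogeneous elements $u,v$ lie outside $\fp$, then adjoining either one to $\fp$ produces a power of $e$. Adjoining $uv$ then produces the product of these powers, so $uv\notin\fp$. Thus $\T(\E)/\fp$ is a domain. Congruences below are modulo $\fp$.

Write $v_1\wedge\dots\wedge v_r$ for the signed sum of all permutations of $v_1\otimes\dots\otimes v_r$. Choose $\omega=e_1\wedge\dots\wedge e_r\notin\fp$ with $e_1=e$ and $r$ maximal. Let $\omega_i(v)$ be obtained from $\omega$ by replacing $e_i$ with $v$. Since $v\wedge e_1\wedge\dots\wedge e_r\in\fp$, we have $v\,\omega\equiv\sum_ie_i\,\omega_i(v)$.

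Applying $\omega_1$ to one tensor factor preserves $\fp$. Apply it to the first factor of the last congruence. As $\omega_1(e_1)=\omega$ and $\omega_1(e_i)=0$ for $i>1$, we get $\omega_1(v)\omega\equiv\omega\,\omega_1(v)$. Since $\fp$ is symmetric, $\omega$ may be interchanged with $\omega_1(v)$ wherever the two stand in a product. Hence
\[
\omega_1(v)\omega_1(v')\omega\equiv\omega\,\omega_1(v')\omega_1(v)\equiv\omega_1(v')\omega_1(v)\omega .
\]
So the elements $\omega_1(v)$ commute modulo $\fp$. Then $v\mapsto\omega_1(v)$ extends to a homomorphism from $\T(\E)$ to a commutative domain. It kills $\fp$ but not $e$, a contradiction.
\end{proof}

Let $E\subset V$ be a finite-dimensional graded $G$-stable subspace containing all $b_g$ and $b_g'$. Let $\E=\bigoplus_{k\ge0}E(k)$ be a direct sum of copies of $E$. We call $k$ the \emph{index} of $e(k)$, and put $e(z)=\sum_ke(k)z^k$. For $\bc\in E^{\otimes n}$ this defines $\bc(z_1,\dots,z_n)\in\E^{\otimes n}[[z]]$. Let $\fa\subset\T(\E)$ be the span of the coefficients of $x^kz^\beta$ in
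\begin{equation}\label{ideal}
\bc(z+x\epsilon_I),\qquad\text{for all $n$ and $I$, all }\bc\in\pi_IE^{\otimes n}\text{ and all }k>|I|.
\end{equation}
This is a symmetric ideal, homogeneous with respect to the total index.

\begin{lemma}\label{tame}
For $e\in E$ and $k\ge2$, some power of $e(k)$ lies in $\fa$.
\end{lemma}

\begin{proof}
Let $\phi$ be a homomorphism from $\T(\E)/\fa$ to an algebraically closed field $\BK$. By Lemma \ref{null}, it suffices to show that $\phi(e(x))$ is a polynomial of degree at most $1$.

Define homomorphisms $\phi_j:S(E)\to\BK[[x]]$ by $\phi_j(e)=\partial^{(j)}\phi(e(x))$. Since $p\nmid|G|$, an invariant of degree $n$ in $S(E)$ is the image of an invariant tensor. By \eqref{ideal}, $\phi_j$ maps it to a polynomial of degree at most $n$. In particular $\phi_j(e)$ is a root of the monic polynomial $\prod_g(X-\phi_j(ge))\in\BK[x][X]$.

The field $\mathbb L=\BK(x)(\phi_0(E))$ is thus a finite normal extension of $\BK(x)$. It is separable because it lies in $\BK((x))$. For $\tau$ in its Galois group, $\tau\phi_0$ and $\phi_0$ agree on $S(E)^G$. Invariants separate $G$-orbits, so $\tau\phi_0=\phi_0g$ for some $g\in G$. The elements $g$ arising in this way form a subgroup which maps onto the Galois group. Hence $[\mathbb L:\BK(x)]$ is prime to $p$.

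Each place over $x=a\in\BK$ therefore gives an embedding of $\mathbb L$ in $\BK(((x-a)^{1/m}))$ with $p\nmid m$. Hasse derivatives extend uniquely to separable algebraic extensions, so $\phi_j(e)\in\mathbb L$ and the embedding commutes with them. Suppose that $\phi_0(e)$ has a term $(x-a)^s$ with $s\notin\BZ$. Since $(1+z)^s$ is not a polynomial, $\binom sj\ne0$ for some $j>s$. Then $\phi_j(e)$ has a pole at this place, although it is integral over $\BK[x]$. This is impossible.

So $\mathbb L$ is unramified over the affine line and tamely ramified at infinity. With $n=[\mathbb L:\BK(x)]$, the Riemann--Hurwitz formula gives $-2\le-2n+(n-1)$, so $n=1$. Thus $\phi_0(e)\in\BK[x]$. The degree bounds on the coefficients of its monic equation give $\deg\phi_0(e)\le1$.
\end{proof}

Put $\eta=\bigotimes_{g\ne1}b_g(0)$ and $D=4|G|$. Let $\fb_N^m$ be the span of the products $e_1(k_1)\cdots e_n(k_n)$ in which at least $m$ indices exceed $N$.

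\begin{lemma}\label{linear}
If $N\ge1$, $k>DN$ and $e\in E$, then $e(k)\eta^2\in\fa+\fb_N^2$.
\end{lemma}

\begin{proof}
Let $n=2|G|-1$. We consider series in $x,z_1,\dots,z_n$ with coefficients in $\E^{\otimes n}$ modulo $\fa+\fb_N^2$, and call such a series negligible if its degree in $x$ is at most $nN$. For $\bc\in E^{\otimes n}$, let $\delta_i(\bc)$ be obtained from $\bc(z_1+x,\dots,z_n+x)$ by keeping only the indices $>N$ in position $i$ and only the indices $\le N$ in the other positions.

Suppose that $\bc=\pi_I\bc$. Keep all indices in the positions in $I$, and the indices $\le N$ elsewhere. By \eqref{ideal}, the resulting series is negligible. Its part with all indices $\le N$ is negligible too, and its part with two or more indices $>N$ is zero. Hence $\sum_{i\in I}\delta_i(\bc)$ is negligible.

It follows that the linear map $\sigma^\alpha\bc\mapsto\sum_i\alpha_i\delta_i(\bc)$ takes every $\sigma^\alpha(\sigma_I-1)\pi_I\bc$ to a negligible series. Apply Lemma \ref{graph} to the tensor $\ba$ which has $e$ in position $1\in G$, has $b_g$ in position $g\ne1$, and has the vectors $b_g$ again in the test set. The element in that lemma is $(\sigma_1-1)\prod_{g\ne1}(\sigma_g-\zeta_g)\ba$, and its image is $\prod_{g\neq 1}(1-\zeta_g)\delta_1(\ba)$. So $\delta_1(\ba)$ is negligible.

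This series is a polynomial of degree at most $N$ in each $z_i$ with $i\ne1$. Set $z_1=0$, and $z_i=-x$ for $i\neq 1$. We find that $\sum_{k>N}e(k)\eta^2x^k$ has degree at most $(2n-1)N\le DN$ modulo $\fa+\fb_N^2$.
\end{proof}

\begin{lemma}\label{universal}
There is $k_0\geq1$ such that, for all $e\in E$ and $k\ge k_0$, we have $e(k)\eta^m\in\fa$ for some $m$.
\end{lemma}

\begin{proof}
For symmetric ideals $\fb,\fb'$, write $\fb\preceq\fb'$ if every element of $\fb$ lies in $\fa+\fb'$ after multiplication by some power of $\eta$. This relation is transitive. Let $\fw^m$ be the span of the products with at least $m$ indices in $[2,D]$. By Lemma \ref{tame}, applied to a basis of $E(2)\oplus\dots\oplus E(D)$, we have $\fw^m\subset\fa$ for large $m$.

Let $k>D$. By Lemma \ref{linear} and homogeneity, $e(k)\eta^2$ is congruent modulo $\fa$ to a combination of products of total index $k$ with at least two indices greater than $1$. Each of these has an index in $[2,k-1]$. Induction on $k$ gives $\fb_1^1\preceq\fw^1$.

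Rewriting $m$ factors separately, with new copies of $\eta$ for each, we get $\fb_1^m\preceq\fw^m$. In the same way Lemma \ref{linear} gives $\fb_{DN}^m\preceq\fb_N^{2m}$. Hence $\fb^1_{D^i}\preceq\fb_1^{2^i}\preceq\fw^{2^i}\subset\fa$ for large $i$. Take $k_0=D^i+1$.
\end{proof}

We now return to vertex operators. Let $\overline\Gamma$ denote $\Gamma$ with coefficients taken modulo $C$.

\begin{proposition}\label{poly}
For every tensor $\ba$, the series $\overline\Gamma(\ba;z)$ is a polynomial.
\end{proposition}

\begin{proof}
We may assume that $\ba$ is pure and that $E$ contains its factors. Choose $m$ such that $e(k)\eta^m\in\fa$ for all $e\in E$ and $k_0\le k<pk_0$. Form $\bc$ by appending $m$ copies of $b_g\otimes b_g'$ for each $g\ne1$. Let $n$ be the number of positions of $\bc$, and let $K$ be the degree of its polynomial $\Delta$. For $\bc'\in E^{\otimes n}$, let $H(\bc';z)$ be $\overline\Gamma$ applied to the component of $\bc'$ having the same type as $\bc$.

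For $u\in U$, the series $Y(u,x)v$ has no positive powers of $x$ modulo $C$. So by \eqref{F}, if $\bc'=\pi_I\bc'$, then $H(\bc';z+x\epsilon_I)$ has degree at most $K$ in $x$.

Let $q>K$ be a power of $p$, and write $H(\bc';z)=\sum_{j}z^jH_j(\bc';z_1^q,\dots,z_n^q)$, where $0\le j_i<q$. By Lucas' theorem,
\[
H_j(\bc';z_1^q,\dots,z_n^q)=\prod_i\partial_{z_i}^{(q-1)}\Big(\prod_iz_i^{q-1-j_i}\,H(\bc';z)\Big).
\]
Hasse derivatives commute with translations. So if $\bc'=\pi_I\bc'$, substituting $z+x\epsilon_I$ for $z$ gives a series of degree at most $K+|I|(q-1)<(|I|+1)q$ in $x$. Since $(z_i+x)^q=z_i^q+x^q$, the series $H_j(\bc';z+x\epsilon_I)$ has degree at most $|I|$ in $x$. Therefore the linear map
\[
\Psi_j:\E^{\otimes n}\to V/C,\qquad \Psi_j(\bc'(z))=H_j(\bc';z),
\]
vanishes on $\fa\cap\E^{\otimes n}$.

By Lemma \ref{pairs}, the coefficient of a monomial $\prod_i z_i^{\beta_i}$ in $\overline\Gamma(\ba)$ is, up to sign, a sum of coefficients of $\overline\Gamma(\bc)$. In each of these the original variables have exponents $\beta_i$ and the appended variables have exponents at most $K$. Suppose that some $\beta_i\ge pk_0(K+1)$. Choose the power $q$ so that $k_0q\le\beta_i<pk_0q$. Then $q>K$. Each coefficient in question is the value of some $\Psi_j$ on a product which contains $a_i(\lfloor\beta_i/q\rfloor)$ and $m$ copies of each $b_g(0)$. This product lies in $\fa$, so the coefficient is zero.
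\end{proof}

We shall use a standard filtration (cf. \cite{Li2}). For a $V$-module $W$ generated by a vector $w$, let $F_mW$ be the span of the vectors $a^1_{k_1}\cdots a^r_{k_r}w$ with $\sum_i\wt a^i\le m$. The next lemma does not involve $G$.

\begin{lemma}\label{filt}
Suppose that $V=\BF\1+E+C_2(V)$, where $E$ is a finite-dimensional graded subspace of $\bigoplus_{n>0}V_{(n)}$. Then $\gr W$ is a commutative algebra, generated by the classes of $e_kw$ in $\gr_{\wt e}W$ for homogeneous $e\in E$ and $k\in\BZ$. Each of these classes is nilpotent.
\end{lemma}

\begin{proof}
A mode $a_k$ induces an operator of degree $\wt a$ on $\gr W$. By the commutator formula these operators commute, so the cyclic module $\gr W$ is a commutative algebra. By the iterate formula, on $\gr W$ we have $Y(a_{-1}b,x)=Y(a,x)Y(b,x)$ and $Y(a_{-k}b,x)=0$ for $k\ge2$. We thus get an algebra homomorphism $V/C_2(V)\to(\gr W)((x))$ whose coefficients generate $\gr W$. Each $e\in E$ is nilpotent in the finite-dimensional graded algebra $V/C_2(V)$. Finally, the coefficients of a nilpotent Laurent series lie in every prime ideal, so they are nilpotent.
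\end{proof}

\begin{theorem}\label{general}
Assume that $\dim V/C_2(V)<\infty$. Then:
\begin{enumerate}
\item[(1)] $V^G$ is $C_2$-cofinite.
\item[(2)] Every $V^G$-module is a subquotient of a direct sum of $g$-twisted $V$-modules, $g\in G$.
\item[(3)] Suppose that all $g$-twisted $V$-modules are completely reducible, for every $g\in G$. Then every $V^G$-module is completely reducible, and every irreducible one embeds in an irreducible twisted $V$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply Lemma \ref{filt} to $W=V$ and $w=\1$. The algebra $\gr V$ is generated by the classes of $e_{-k}\1$ with $k\ge1$. By the iterate formula, its product is induced by $(a,b)\mapsto a_{-1}b$. For elements $\theta_g\in\gr V$ of positive degree we have $\sum_{h\in G}\prod_{g\in G}(h\theta_g-g\theta_g)=0$. Expanding this shows that any product of $|G|$ elements of positive degree lies in the ideal generated by the invariants of positive degree (Noether's bound; see \cite{Fo}). These invariants lift to $U$.

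Let $C'\supset C$ be the span of the vectors $u_{-j}v$ with $u\in U$ of positive weight, $v\in V$ and $j\ge1$. By the above, $V/C'$ is spanned by the vectors $e^1_{-k_1}\cdots e^r_{-k_r}\1$ with $e^i\in E$ and $r<|G|$. By Proposition \ref{poly}, those of large weight lie in $C$. Hence $V_{(m)}\subset C'$ for all $m$ greater than some $m_0$.

Each $V_{(m)}$ is finite-dimensional. So Proposition \ref{poly}, for two positions, gives $\kappa$ such that
\begin{equation}\label{kappa}
a_{-k}b\in C\qquad\text{for all }k\ge\kappa
\end{equation}
whenever $\wt a,\wt b\le m_0$. We prove \eqref{kappa} for all homogeneous $a,b$ by induction on $\wt a+\wt b$. We may assume that $b=u_{-j}b'$ or $a=u_{-j}a'$, with $u\in U$ of positive weight and $j\ge1$. The commutator formula gives $u_{-j}C\subset C$. Moreover,
\begin{align*}
a_{-k}u_{-j}b'&=u_{-j}a_{-k}b'-\sum_{i\ge0}\binom{-j}{i}(u_ia)_{-j-k-i}b',\\
(u_{-j}a')_{-k}b&=\sum_{i\ge0}(-1)^i\binom{-j}{i}\big(u_{-j-i}a'_{-k+i}b-(-1)^ja'_{-j-k-i}u_ib\big).
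\end{align*}
The terms $u_{-j-i}a'_{-k+i}b$ with $i>0$ lie in $C$ by definition. All other terms lie in $C$ by induction. This proves \eqref{kappa}.

Consequently $\gr(V/C)$ is a quotient of the algebra generated by the classes of $e_{-k}\1$ with $1\le k<\kappa$. These are nilpotent, so $\dim V/C<\infty$. Since $\pi C=C_2(U)$, assertion (1) follows.

(2) We reduce to the graded case (cf. \cite{ABD}). Let $M$ be a $U$-module and $w\in M$. Make $M\otimes\BF[t,t^{-1}]$ a $\BZ$-graded $U$-module by letting $u_k$ act as $u_k\otimes t^{\wt u-k-1}$. The submodule $M'$ generated by $w\otimes1$ is graded, and setting $t=1$ maps it onto the submodule generated by $w$.

By (1), Lemma \ref{filt} applies to $U$ and $M'$. By the truncation condition, $\gr M'$ has only finitely many generators of negative degree in $t$, and they are nilpotent. So the grading of $M'$ is bounded below. Thus $M$ is a quotient of a direct sum of $\BN$-graded modules, and Theorem \ref{embed} applies.

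(3) This follows from (2) and Lemma \ref{restrict}.
\end{proof}

\section{Fixed-point subalgebras of Heisenberg vertex algebras and their modules}

In this section $\BF$ is any field of characteristic $p>0$, and $\fh$ is a finite-dimensional space with a non-degenerate symmetric bilinear form $\langle\cdot,\cdot\rangle$. Fix $\ell\in\BF^\times$. The Heisenberg vertex algebra $V_{\widehat\fh}(\ell,0)$ is the symmetric algebra on the vectors $u(-n)$, for $u\in\fh$ and $n\geq1$. For $\lambda\in\fh^*$, let $J(\lambda)$ be the ideal of this symmetric algebra generated by
\[
u(-1)^p-\lambda(u)^p,\qquad u(-n)^p\quad(n\ge2),\qquad u(-pn)\quad(n\ge1).
\]
By \cite[Section 5]{LM1}, $J(\lambda)$ is a vertex algebra ideal, and the quotients $L_{\widehat\fh}(\ell,0,\lambda)=V_{\widehat\fh}(\ell,0)/J(\lambda)$ are the simple vertex algebras in the main theorem of that paper. Isometries of $\fh$ fixing $\lambda$ act on them as automorphisms. We first dispose of the parameter $\lambda$.

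\begin{lemma}\label{shift}
There is a vertex algebra isomorphism $L_{\widehat\fh}(\ell,0,\lambda)\cong L_{\widehat\fh}(\ell,0,0)$ commuting with all isometries that fix $\lambda$.
\end{lemma}

\begin{proof}
Let $\theta$ be the automorphism of the symmetric algebra which sends $u(-1)$ to $u(-1)+\lambda(u)$ and fixes $u(-n)$ for $n\ge2$. Then $\theta Y(u,x)=(Y(u,x)+\lambda(u))\theta=Y(\theta u,x)\theta$ for $u\in\fh$. Since $\fh$ generates $V_{\widehat\fh}(\ell,0)$, $\theta$ is a vertex algebra automorphism. It maps $J(\lambda)$ onto $J(0)$.
\end{proof}

From now on we identify these algebras and write $L=L_{\widehat\fh}(\ell,0,0)$. This algebra is graded with $L_{(0)}=\BF\1$. It is $C_2$-cofinite, since $L/C_2(L)$ is a quotient of $S(\fh)/(u^p\mid u\in\fh)$.

Let $G$ be a finite group of isometries with $p\nmid|G|$, and assume for the moment that $\BF$ is algebraically closed. For $g\in G$ and $s\in\frac1T\BZ$, put $\fh_s=\{u\in\fh\mid gu=\varepsilon^{Ts}u\}$. Consider operators $u(s)$, linear in $u\in\fh_s$, with
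\begin{equation}\label{heis}
[u(s),v(s')]=\ell s\langle u,v\rangle\delta_{s+s',0}.
\end{equation}
They act on the truncated polynomial algebra
\[
L(g)=S\Big(\bigoplus_{s<0,\ s\notin p\BZ_p}\fh_s(s)\Big)\Big/\big(u(s)^p\big).
\]
Here $u(s)$ acts as zero if $s\in p\BZ_p$. Otherwise it acts by multiplication if $s<0$ and as a derivation if $s>0$. The centralizer $Z(g)$ of $g$ in $G$ acts on $L(g)$ through its action on $\fh$.

The next proposition is essentially due to Li and Mu \cite{LM2}. We include a proof valid for every $p$.

\begin{proposition}\label{fock}
The space $L(g)$ is an irreducible $g$-twisted $L$-module whose only endomorphisms are scalars. Every $g$-twisted $L$-module is a direct sum of copies of $L(g)$.
\end{proposition}

\begin{proof}
On a $g$-twisted $V_{\widehat\fh}(\ell,0)$-module $W$, the coefficients of $u(x)=Y_W(u,x)=\sum_su(s)x^{-s-1}$ satisfy \eqref{heis}, and each vector is killed by $u(s)$ for large $s$. Conversely, such operators determine a unique twisted module structure, by the following standard construction (cf. \cite[Chapter 9]{FLM}, \cite{Li1}).

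For $u\in\fh_\alpha$ with $0<\alpha\le1$, we have
\[
u(x_1)v(x_2)={:}u(x_1)v(x_2){:}+\frac{\ell\langle u,v\rangle}{(x_1-x_2)^2}+\gamma_{u,v}(x_1,x_2),\qquad
\gamma_{u,v}=\ell\langle u,v\rangle\,\partial_{x_2}\frac{(x_2/x_1)^\alpha-1}{x_1-x_2}.
\]
The function $\gamma_{u,v}$ is regular at $x_1=x_2$, and $\gamma_{u,v}(x_1,x_2)=\gamma_{v,u}(x_2,x_1)$. Define $Y_W(u^1(-k_1-1)\cdots u^n(-k_n-1)\1,x)$ to be the coefficient of $\prod_iz_i^{k_i}$ in
\[
\sum_\mu\ \prod_{\{i,j\}\in\mu}\gamma_{u^i,u^j}(x+z_i,x+z_j)\ \ {:}\!\prod_{i\text{ unmatched}}u^i(x+z_i){:}\,,
\]
where $\mu$ runs over the partial matchings of $\{1,\dots,n\}$. By Wick's theorem, this is equivalent to the identities
\[
Y_W(\Gamma(u^1\otimes\dots\otimes u^n;z),x)=\big(\Delta\,u^1(x_1)\cdots u^n(x_n)\big)\big|_{x_i=x+z_i}.
\]
These are necessary by Lemma \ref{factor}. Applied to the concatenation of two tensors, together with \eqref{F}, they give commutativity and associativity. Nothing here depends on the characteristic.

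We have $\D^{(pn-p)}u(-p)\1=u(-pn)\1$ and $\D^{(pn-p)}u(-1)^p\1=u(-n)^p\1$. So $J(0)$ is generated as a vertex algebra ideal by $u(-p)\1$ and $u(-1)^p\1$, for eigenvectors $u$ of $g$. For such $u$,
\[
Y_W(u(-p)\1,x)=\sum_{s\in p\BZ_p}u(s)x^{-s-p},\qquad
Y_W(u(-1)^p\1,x)=\sum_su(s)^px^{-p(s+1)}.
\]
The first formula follows from Lucas' theorem. In the second, the nonempty matchings contribute nothing. Indeed, if $p$ is odd, the number of matchings with $k\geq1$ edges is divisible by $\binom p{2k}$. If $p=2$, then either $gu=u$ or $\langle u,u\rangle=0$, and in both cases $\gamma_{u,u}=0$.

Thus $W$ is a twisted $L$-module exactly when $u(s)=0$ for $s\in p\BZ_p$ and $u(s)^p=0$ for all $s$. In particular $L(g)$ is one.

On any such $W$, dual bases of $\fh_s$ and $\fh_{-s}$, for $s>0$ with $s\notin p\BZ_p$, give mutually commuting pairs $(A_i,B_i)$ with $[A_i,B_i]=1$ and $A_i^p=B_i^p=0$. These relations define a $p\times p$ matrix algebra. So $W=\bigoplus_{k<p}B_i^k\ker A_i$, and the projections are polynomials in $A_i,B_i$. Each vector is killed by almost all $A_i$. Hence $W$ is generated by the vectors killed by all $A_i$, and each of these generates a quotient of $L(g)$.

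In $L(g)$ the common kernel of the $A_i$ is the line spanned by $1$. Every nonzero submodule therefore contains $1$, and every endomorphism is a scalar. The proposition follows.
\end{proof}

For an irreducible $Z(g)$-module $\chi$, set
\[
L(g,\chi)=\Hom_{Z(g)}(\chi,L(g)).
\]
This is an $L^G$-module. It is defined over any field containing the $|G|$-th roots of unity, since such a field splits all subgroups of $G$. We can now prove the main theorem.

\begin{theorem}\label{main}
Let $\BF$ be a field of characteristic $p>0$, let $\ell\in\BF^\times$ and $\lambda\in\fh^*$, and put $L=L_{\widehat\fh}(\ell,0,\lambda)$. Let $G$ be a finite group of isometries of $\fh$ fixing $\lambda$.
\begin{enumerate}
\item[(1)] Every $L^G$-module is completely reducible if and only if $p\nmid|G|$.
\item[(2)] If $p\nmid|G|$, then $L^G$ is $C_2$-cofinite.
\item[(3)] Suppose that $p\nmid|G|$ and that $\BF$ contains the $|G|$-th roots of unity. Let $g$ run over representatives of the conjugacy classes of $G$, and $\chi$ over the irreducible $Z(g)$-modules. Then the modules $L(g,\chi)$ are irreducible and pairwise inequivalent, and every irreducible $L^G$-module is equivalent to one of them.
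\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{shift} we may take $\lambda=0$.

Suppose first that $p\nmid|G|$ and that $\BF$ is algebraically closed. Each $g\ne1$ has an eigenvector $b_g\in\fh$ with eigenvalue $\zeta_g\ne1$. There is an eigenvector $b'_g\in\fh$ with eigenvalue $\zeta_g^{-1}$ and $\ell\langle b_g,b_g'\rangle=1$. So the action is non-degenerate. By Theorem \ref{general} and Proposition \ref{fock}, $L^G$ is $C_2$-cofinite, all its modules are completely reducible, and each irreducible one embeds in some $L(g)$.

The $L(g)$ are irreducible $\A$-modules with scalar endomorphisms. They are pairwise inequivalent by \eqref{comax}, and $G$ permutes them by conjugation. By Clifford theory, the $\A\#G$-modules induced from the $\A\#Z(g)$-modules $L(g)\otimes\chi^*$ are irreducible and pairwise inequivalent, for $g$ and $\chi$ as in (3). Their spaces of $G$-invariants are the $L(g,\chi)$.

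These spaces are nonzero. Indeed, the variables of $L(g)$ include infinitely many independent copies of the $Z(g)$-module $\fh$, so $L(g)$ contains every tensor power of $\fh$. Every irreducible module of a finite group of order prime to $p$ occurs in a tensor power of a faithful module.

Hence the $L(g,\chi)$ are irreducible and pairwise inequivalent over $\A^G$. By Lemma \ref{restrict}, applied also to the graph of a homomorphism, the same holds over $L^G$. Since $L(g)=\bigoplus_\chi\chi\otimes L(g,\chi)$, and conjugate elements give equivalent $L^G$-modules, there are no other irreducible modules.

Next let $\BF$ be arbitrary, still with $p\nmid|G|$. Taking invariants commutes with extension of scalars to $\overline\BF$, which gives (2). If $N\subset M$ are $L^G$-modules, there is a module retraction $M\otimes\overline\BF\to N\otimes\overline\BF$. Restrict it to $M$ and compose with an $\BF$-linear retraction $\overline\BF\to\BF$. This gives a module retraction $M\to N$, so $M$ is completely reducible.

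In the situation of (3), the $L(g,\chi)$ are irreducible and pairwise inequivalent, because this holds over $\overline\BF$. If $M$ is irreducible, then $M\otimes\overline\BF$ contains some $L(g,\chi)\otimes\overline\BF$. Over $\BF$ these are direct sums of copies of $M$ and of $L(g,\chi)$, respectively. So $M\cong L(g,\chi)$.

Finally, suppose that $p$ divides $|G|$. Then $X=(\sum_{h\in G}h)L$ is a graded $L^G$-submodule of $L^G$ with no component of weight zero. For $g\ne1$, choose $u_g\in\fh$ with $gu_g\ne u_g$, and choose distinct positive integers $n_g$ prime to $p$. In the truncated polynomial algebra $L$,
\[
\sum_{h\in G}\prod_{g\ne1}(hu_g-gu_g)(-n_g)=\prod_{g\ne1}(u_g-gu_g)(-n_g)\ne0.
\]
On expansion, the left side is a sum of multiples of elements of $X$. So $X\ne0$.

Suppose that $\phi:L^G\to X$ is a module retraction, and put $e=\phi(\1)\in X$. Then $e=\phi(e)=\phi(e_{-1}\1)=e_{-1}e$. Comparing components of lowest weight gives $e=0$, so $\phi=0$. This contradicts $X\ne0$. Hence the adjoint module of $L^G$ is not completely reducible.
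\end{proof}

\begin{remark}
For $G=1$, Theorem \ref{main} is the main theorem of \cite{LM1}. In general the pairs $(g,\chi)$ index the irreducible modules for the quantum double of $G$. For example, there are $4$ irreducible modules when $G=\{\pm1\}$ and $p>2$, and $22$ when $G\cong A_5$ and $p>5$. Each $L(g,\chi)$ inherits a grading from $L(g)$ that is bounded below and has finite-dimensional homogeneous subspaces.
\end{remark}

\begin{remark}
For a general $V$, Theorem \ref{general}(3) assumes complete reducibility in every twisted sector. We have not shown that this follows from the untwisted case, as it does for strongly rational vertex operator algebras over $\mathbb C$. For $L$ it holds by Proposition \ref{fock}, so Theorem \ref{main} has no such hypothesis.
\end{remark}

\end{document}
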